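\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\whp}{w.h.p.}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rainbow Connection and Rainbow Index\\ of Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-rainbow index $rx_k(G)$ is the least number of colors in an edge coloring of $G$ under which every $k$ vertices lie in a tree with no repeated color. The case $k=2$ is the rainbow connection $rc(G)$, which is known to be $O(\log n)$ for the random $r$-regular graph $G=G(n,r)$.

We prove that for constants $r\ge3$ and $2\le k\le r$, with high probability $rx_k(G)\le(k+o(1))\log_{r-1}n$. The range $k\le r$ is best possible. So is the constant whenever $2^k>(r-1)^2$, and in particular $rx_r(G)=(r+o(1))\log_{r-1}n$ for every $r\ge3$. For the random cubic graph we obtain $1.62\log_2n\le rc(G)\le(2+o(1))\log_2n$.
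\end{abstract}

\section{Introduction}

A subgraph of an edge colored graph is \emph{rainbow} if no color occurs on it twice. Chartrand, Johns, McKeon and Zhang \cite{CJMZ} defined the \emph{rainbow connection} $rc(G)$ of a connected graph $G$ as the least number of colors for which some coloring joins every two vertices by a rainbow path. Chartrand, Okamoto and Zhang \cite{COZ} extended this to larger sets: the \emph{$k$-rainbow index} $rx_k(G)$ is the least number of colors for which some coloring puts every $k$ vertices in a rainbow tree. Thus
\[
diam(G)\le rc(G)=rx_2(G)\le rx_3(G)\le\cdots .
\]

Krivelevich and Yuster \cite{KY} showed that $rc(G)=O(n/\delta)$ for graphs of order $n$ and minimum degree $\delta$. For the binomial random graph, the threshold for $rc\le2$ was found by Caro, Lev, Roditty, Tuza and Yuster \cite{CLRTY}, and the hitting time by Heckel and Riordan \cite{HR}. Cai, Li and Song \cite{CLS} found the threshold for $rx_k\le k$.

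Our subject is the random $r$-regular graph $G(n,r)$, with $r\ge3$ constant. Its diameter is $(1+o(1))\log_{r-1}n$ \whp\footnote{That is, with probability tending to one as $n\to\infty$ with $rn$ even. Logarithms are natural unless a base is shown.} \cite{BV}. Frieze and Tsourakakis \cite{FT} gave a polylogarithmic bound on its rainbow connection. Dudek, Frieze and Tsourakakis \cite{DFT} proved that \whp\ $rc(G(n,r))=O(\log n)$ for $r\ge4$, and raised the problem of the hidden constant. Kam\v cev, Krivelevich and Sudakov \cite{KKS} obtained $O(\log n/\log r)$ for $r\ge5$, with an absolute implied constant. Molloy \cite{M} proved the bound $O(\log n)$ for $r=3$.

We strengthen the theorem of \cite{DFT} from pairs of vertices to the largest sets for which it can hold, and for these sets we determine the constant in every degree.

\begin{theorem}\label{main}
Let $r\ge3$ and $k\ge2$ be constants and let $G=G(n,r)$. The following hold \whp
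\begin{enumerate}[(a)]
\item If $k\le r$, then $rx_k(G)\le(k+o(1))\log_{r-1}n$.
\item If $k\le r$ and $2^k>(r-1)^2$, then $rx_k(G)=(k+o(1))\log_{r-1}n$. This includes $k=r$ for every $r\ge3$.
\item If $k>r$, then $rx_k(G)=\Omega(n^{1/r})$.
\end{enumerate}
\end{theorem}

Any $k$ vertices lie in a tree with at most $(k-1)\,diam(G)$ edges, so the lower bound in (b) is not explained by distances. For $k=2$, part (a) says that $rc(G(n,r))\le(2+o(1))\,diam(G(n,r))$ for all $r\ge3$. We do not determine the constant for $k=2$, but for cubic graphs we come within a factor of $1.24$.

\begin{theorem}\label{cubic}
Every connected cubic graph $G$ of sufficiently large order $n$ has $rc(G)\ge1.62\log_2n$. Hence \whp\ $1.62\log_2n\le rc(G(n,3))\le(2+o(1))\log_2n$.
\end{theorem}

Two earlier ideas enter the upper bound. Routing vertices to a common root through subgraphs with disjoint palettes comes from \cite{KKS}. There the subgraphs are spanning and share the degree between them. Ours have $o(n)$ vertices, which lets each of them branch at nearly the full rate $r-1$. Giving nearby edges distinct colors and then counting compatible root-to-leaf paths comes from \cite{FT,DFT}; see also \cite{M}.

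\section{Proof of Theorem~\ref{main}(a)}

\subsection{Outline of strategy}

Throughout the paper $d=r-1$, the $k$ vertices to be joined are called \emph{terminals}, and $B(x,\rho)$ is the subgraph induced by the vertices within distance $\rho$ of $x$. Fix $\eps>0$ and put
\[
t=\big\lfloor\sqrt{\log\log n}\big\rfloor,\qquad L=\big\lceil(\log\log n)^2\big\rceil .
\]
For every constant $C>1$ we have $C^t=(\log n)^{o(1)}$ and $L^C=o(d^t)$. A vertex $x$ is \emph{tree-like} if $B(x,t)$ is a tree.

We grow a tree $H$ in $G$, the \emph{hub}, of height at most $(1+\eps)\log_dn$ and with $\Theta(n/\log^3n)$ leaves. It branches slightly more slowly than $G$, so a random path leaves it quickly. Almost all colors are spent on a bounded number of subtrees of $H$. Each terminal first takes a short random path, which ends outside $H$. It then travels at most $2L$ steps to a leaf of one of the subtrees, and climbs to the root. The subtrees are chosen so that their palettes miss each other and the colors met in the first few steps. For $k=r$ these first steps leave no room to spare, and we deal with them first.

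\subsection{A coloring lemma}

Let $s$ be a constant, fixed in \eqref{s} below, and let $R=2ks$. A \emph{labeling} is a map $\phi:V(G)\to[r^{3R+1}]$ under which distinct vertices at distance at most $3R$ get distinct labels. Any partial labeling can be completed greedily. The \emph{type} of an edge $uv$ consists of the pair $\{\phi(u),\phi(v)\}$ and the image under $\phi$ of the subgraph induced by the vertices within distance $R$ of $\{u,v\}$. The set $\cA$ of possible types has constant size.

For an edge $e$ at $x$, the \emph{cone} $C(x,e)$ is the union of the paths of length $s$ that leave $x$ along $e$. It has at most $d^s$ edges.

\begin{lemma}\label{cones}
Let $k\le r$ and let $x_1,\dots,x_k$ be vertices, not necessarily distinct, such that each $B(x_i,R)$ is a tree. Then there are edges $e_i$ at $x_i$ such that no type occurs twice in one cone $C(x_i,e_i)$, or in two of these cones.
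\end{lemma}

\begin{proof}
Call $y$ a \emph{$\rho$-copy} of $x$ if a label preserving isomorphism from $B(x,\rho)$ to $B(y,\rho)$ sends $x$ to $y$. Join $i,j\in[k]$ if $B(x_i,s)$ and $B(x_j,s)$ contain edges of the same type. It suffices to treat one component of this auxiliary graph, say the one containing $1$.

If $i$ and $j$ are joined, the labels identify the $R$-neighborhoods of the two edges, so $x_j$ has an $(R-s)$-copy within distance $2s$ of $x_i$. By induction, if $j$ is at distance $a$ from $1$ in the auxiliary graph, then $x_j$ has an $(R-2as)$-copy $y_j$ within distance $2as$ of $x_1$. Since $a\le k-1$, each $y_j$ is an $s$-copy of $x_j$, and $B(y_j,s)$ lies in the tree $B(x_1,R)$, on which $\phi$ is injective.

Suppose that $y$ occurs $m$ times among the $y_j$. At most $k-m\le r-m$ of the $r$ branches of the tree at $y$ contain some $y_j\ne y$. So we can give the $m$ occurrences distinct branches containing no such vertex. All the branches chosen in this way are edge disjoint, and therefore their edges carry distinct pairs of labels. Pull the first $s$ levels of each branch back to the corresponding $x_j$. The lemma follows, because the type of an edge determines its pair of labels.
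\end{proof}

\subsection{Configuration model and density of small sets}

We use the configuration model \cite{B,W}: each vertex has $r$ points, and the $rn$ points are paired uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and is then distributed as $G(n,r)$. So events that hold \whp\ for the pairing hold \whp\ for $G(n,r)$. We also use that $G(n,r)$ is connected \whp\ \cite{W}.

\begin{lemma}\label{density}
W.h.p.\ every ball $B(x,3L)$ contains at most one cycle, and only $(\log n)^{o(1)}$ vertices are not tree-like.
\end{lemma}

\begin{proof}
A ball of radius $3L$ with two cycles contains a path on $j=O(L)$ vertices together with two further edges among these vertices. The expected number of these is at most $\sum_jn^jj^4(r^2/n)^{j+1}=o(1)$. A vertex that is not tree-like is within distance $t$ of a cycle of length at most $2t+1$. The expected number of such cycles is $r^{O(t)}$, and each accounts for $r^{O(t)}$ vertices. Now apply Markov's inequality.
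\end{proof}

\subsection{Growing the hub}\label{sec:hub}

Let $\TT$ be the infinite rooted $r$-regular tree, with the children of each node ordered. Choose an integer $g\ge2$ such that $\gamma=(d^g-1)^{1/g}$ satisfies $\gamma^{1+\eps}\ge d$. Note that $1<\gamma<d$. For every node whose depth is divisible by $g$, delete one descendant $g$ levels below it, with everything under that descendant. Each surviving node has $\Theta(\gamma^j)$ surviving descendants $j$ levels below it. Let $\cH$ be the tree of surviving nodes of depth at most
\[
\ell=\big\lfloor\log_\gamma(n/\log^3n)\big\rfloor\le(1+\eps)\log_dn .
\]
A path in $\TT$ goes up and then down. Summing over the number of upward steps gives a constant $C_0=C_0(r,\eps)$ such that at most $C_0\gamma^j$ nodes of $\cH$ lie at distance $j$ from any node of $\TT$. We now fix $s$ so large that
\begin{equation}\label{s}
kC_0d\sum_{j\ge s}(\gamma/d)^j+2k^2d^{-s/2}\le\frac12 .
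\end{equation}
Let $\cH^+$ be the set of nodes within distance $3t$ of $\cH$, and put $\delta=|\cH^+|/n\le(\log n)^{-3+o(1)}$.

We expose the pairing in two rounds. The first round tries to embed $\cH^+$. Place the root at vertex $1$. Whenever a node is placed at a vertex, the points of that vertex, other than the one leading to the parent, are assigned in order to the children of the node. Write $\pi(w)$ for the point assigned to $w$. Go through the non-root nodes $w\in\cH^+$ in breadth first order. If $\pi(w)$ is defined and still unpaired, expose its partner. If the partner belongs to a new vertex, place $w$ there. Otherwise leave $w$ unplaced and call the pair a \emph{collision}. Each exposure hits a given point with conditional probability at most $1/n$.

Let $F$ be the graph of exposed pairs and $F_0$ the tree formed by those that are not collisions. We identify placed nodes with their vertices. For each leaf $y$ of $\cH$ fix a descendant $y^*$ that is $3t+1$ levels below it, and call $\pi(y^*)$ the \emph{port} of $y$. The leaf $y$ is \emph{good} if every node within distance $3t$ of its path to the root is placed, and its port is unpaired after the first round.

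\begin{lemma}\label{round1}
W.h.p.\ all but $o(\gamma^\ell)$ leaves of $\cH$ are good, and for all $M$, every subtree of $F$ with $M$ edges contains at most $M/(10t)+\log n$ collisions.
\end{lemma}

\begin{proof}
A given $\pi(w)$ lies in a collision with probability at most $(r+1)\delta$. If $y$ is not good, then one of $O(\ell r^{3t})$ prescribed points lies in a collision. This has probability $o(1)$, and Markov's inequality gives the first statement.

A subtree with $M$ edges and $c$ collisions can be described as follows. Name a starting node. At each node reached, say of each of its $r$ points whether the subtree continues there by an edge of $F_0$, by a collision, or not at all. For each collision, name the point $\pi(w)$ at its far end. There are at most $n3^{r(M+1)}(r\delta n)^c$ descriptions. Each prescribes $c$ pairs $\{\pi(w),\pi(w')\}$, and such a pair must be exposed at the turn of $w$ or of $w'$. So all $c$ occur with probability at most $(2/n)^c$. Summing over $c\ge\log n$ and $M\le10tc$ gives $n\sum_{c\ge\log n}(e^{O(t)}\delta)^c=o(1)$.
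\end{proof}

Assume the conclusions of Lemma \ref{round1}. The hub $H$ is the union of the paths from the root to the good leaves. Every vertex at distance less than $3t$ from $H$ has all its edges in $F_0$, so a walk of length at most $t$ that meets $H$ lies in $F_0$. Since $H$ is a subtree of $F_0$, we get the following.
\begin{enumerate}
\item[(H1)] For every vertex $x$ and $j\le t$, at most $C_0\gamma^j$ vertices of $H$ are at distance $j$ from $x$.
\item[(H2)] If $x\notin H$, at most one edge at $x$ begins a non-backtracking walk of length two that meets $H$.
\end{enumerate}
For the same reason we can label the vertices within distance $R$ of $H$ knowing only $F$. We do so now. This determines the type of every edge of $H$. The labeling is completed after the second round.

Define the constants
\[
z=kd^s,\qquad b=\lceil z/\eps\rceil,\qquad N=\binom{kb+z}{b}.
\]
The \emph{profile} of a good leaf records, for each $a\in\cA$, the number of edges of type $a$ on its path to the root, rounded up to a multiple of $\lceil\eps\ell/|\cA|\rceil$. The number of possible profiles is bounded by a constant $M_0$. Take a constant depth $j_0$ at which $\cH$ has at least $NM_0$ nodes. Below each of these nodes, some profile is shared by $\Omega(n/\log^3n)$ good leaves. Hence there are distinct nodes $z_1,\dots,z_N$ at depth $j_0$ and sets $\Lambda_j$ of $\Omega(n/\log^3n)$ good leaves below $z_j$, all with the same profile $(n_a)_{a\in\cA}$. We have
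\begin{equation}\label{profile}
\sum_an_a\le(1+\eps)\ell+O(1).
\end{equation}
Let $H_j$ be the union of the paths from $z_j$ to $\Lambda_j$. These trees are disjoint.

\subsection{Reaching the hub}

The second round exposes the rest of the pairing. For a tree-like vertex $x$, let $S_x$ be the set of the $m=rd^{t-1}$ vertices at distance $t$ from $x$.

\begin{lemma}\label{reach}
W.h.p.\ for every tree-like $x$ there is a set $S'_x$, obtained from $S_x\setminus V(H)$ by removing at most two vertices, with the following property. For each $j\in[N]$ there are edge disjoint paths $E(x,v,j)$ from $v$ to $\Lambda_j$, one for each $v\in S'_x$. Each has length at most $L+3t$, has no edge in $B(x,t)$, and meets $H$ only in its last vertex.
\end{lemma}

\begin{proof}
Condition on the first round. Fix $j$, a vertex $v\notin H$ and a point of $v$. Explore all non-backtracking walks of length at most $L$ that leave $v$ by another point and avoid $H$, exposing pairs as they are needed. Only $n^{o(1)}$ pairs are exposed, so each new partner is a port of $\Lambda_j$ with conditional probability $\Omega(\log^{-3}n)$. The probability of exposing at least $\log^5n$ new pairs without hitting such a port is $e^{-\Omega(\log^2n)}$. W.h.p.\ this happens for no choice of $j$, $v$ and the point. Assume this, and also that the graph is simple and satisfies Lemma \ref{density}.

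Let $x$ be tree-like. A breadth first tree of $B(x,3L)$ omits at most one edge. Form $S'_x$ by removing the ancestors of the ends of this edge, where a vertex counts as its own ancestor. For $v\in S'_x$, every non-backtracking walk of length at most $L+3t$ that leaves $v$ away from $x$ descends this tree. So these walks are paths, and they are disjoint for different $v$. If one of them avoids $H$ and arrives at a port of $\Lambda_j$ within $L$ steps, then $3t$ more edges of $F_0$ complete $E(x,v,j)$. It therefore suffices to show that those of length at most $L$ which avoid $H$ cover at least $\log^5n$ edges outside $F$.

Consider such a walk, currently at $u\notin H$. By (H2) it has two continuations of length two that avoid $H$. It also has a continuation of length at most $4t$ that avoids $H$ and ends with an edge outside $F_0$. This is clear if $u\notin F_0$. Otherwise, as $d\ge2$, we can step toward a child of $u$. We then follow a downward path of $\TT$ that leaves $\cH$ within $2g$ steps and $\cH^+$ within $3t$ more, stopping after the first edge outside $F_0$. No descendant of $u$ is in $H$, and neither is an end of an edge outside $F_0$.

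Starting from $v$, apply the first operation and then the second at every current endpoint, and repeat $\lceil7\log_2\log n\rceil$ times. We obtain a tree that avoids $H$ and has height $O(t\log\log n)\le L$. It has $M\ge\log^7n$ edges, of which at least $M/(5t)$ are outside $F_0$. Suppose that fewer than $\log^5n$ are outside $F$. Delete these and apply Lemma \ref{round1} to each component. Then at most $M/(10t)+O(\log^6n)<M/(5t)$ edges are outside $F_0$, a contradiction.
\end{proof}

Let $P(x,v,j)$ be the path from $x$ to $v$ in $B(x,t)$ followed by $E(x,v,j)$. Its length is at most $2L$. From now on $G$ is a fixed connected graph with all of the properties above.

\begin{lemma}\label{hash}
There is a map $h:E(G)\to[L^4]$ such that for every tree-like $x$ and every $j\in[N]$:
\begin{enumerate}[(a)]
\item for all but at most $m/L$ vertices $v\in S'_x$, no edge of $E(x,v,j)$ shares its value with another edge of $P(x,v,j)$;
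\item each value occurs on at most $m/L^2$ of the paths $E(x,v,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the values independently and uniformly. Fix $x,j$ and condition on the values in $B(x,t)$. The paths $E(x,v,j)$ are independent. Each violates the condition in (a) with probability at most $4/L^2$, and contains a given value with probability at most $2/L^3$. By the Chernoff bound $\Pr(\mathrm{Bin}(m,p)\ge a)\le(emp/a)^a$, the pair $(x,j)$ fails with probability at most
\[
(4e/L)^{m/L}+L^4(2e/L)^{m/L^2}\le e^{-L^2}.
\]
This event depends only on the values in $B(x,2L)$, so it is mutually independent of all but $e^{O(L)}$ of the others. The Lov\'asz Local Lemma \cite{AS} completes the proof.
\end{proof}

\subsection{Coloring the edges}

Take $kb+z$ disjoint \emph{packs} of colors. Each pack has $\lceil n_a/b\rceil$ colors reserved for type $a$, for every $a\in\cA$. Assign the $N$ sets of $b$ packs bijectively to $H_1,\dots,H_N$. If an edge of $H_j$ is the $i$th edge of type $a$ on the way down from $z_j$, give it the $i$th color of type $a$ in the packs of $H_j$. Every path from $z_j$ to $\Lambda_j$ is then rainbow. By \eqref{profile}, the packs contain at most
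\begin{equation}\label{total}
(k+\eps)(1+\eps)^2\log_dn+O(1)
\end{equation}
colors.

Greedily choose a map $\chi$ on $E(G)$, with $r^{O(t)}$ values, that is injective on every ball $B(x,t)$. Color each edge $e$ outside $H_1\cup\dots\cup H_N$ with the triple $(\mathrm{type}(e),\chi(e),h(e))$. At this stage the color of every edge determines its type.

Finally, give a new \emph{private} color to each edge in the first $j_0$ levels of $H$ and to each edge with an end that is not tree-like. A set that was rainbow stays rainbow, even after any privately colored edges are added to it. The triples and the private colors number $(\log n)^{o(1)}$.

\subsubsection{Tree-like terminals}

Let $x_1,\dots,x_k$ be tree-like, not necessarily distinct. We work with the coloring before the private colors are introduced. Take $e_1,\dots,e_k$ from Lemma \ref{cones}. The cones $C(x_i,e_i)$ have at most $z$ edges in total, so at least $kb$ packs do not occur on them. Choose $j_1,\dots,j_k$ so that the trees $H_{j_i}$ use disjoint sets of these packs.

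Independently for each $i$, choose $v_i$ uniformly from the $m/r$ vertices of $S_{x_i}$ reached through $e_i$. Let $P'_i$ be the path from $x_i$ to $v_i$, and let $P_i=P(x_i,v_i,j_i)$ if $v_i\in S'_{x_i}$. We want to avoid three events.
\begin{enumerate}[(i)]
\item \emph{Some $P'_i$ has a vertex of $H$ at distance at least $s$ from $x_i$.} By (H1) this has probability at most $k\sum_{j\ge s}C_0\gamma^j/d^{j-1}$.

\item \emph{For some $i\ne i'$, an edge of $P'_i$ after the first $s$ shares its $\chi$-value with an edge of $P'_{i'}$.} Let $p_i(c)$ be the probability that the value $c$ occurs on $P'_i$, and $p_i^*(c)$ the probability that it occurs after the first $s$ edges. The $j$th edge is uniform over $d^{j-1}$ choices and $\chi$ is injective on $B(x_i,t)$. So $\sum_cp_i(c)^2\le2$ and $\sum_cp_i^*(c)^2\le2d^{-s}$. By Cauchy--Schwarz the event has probability at most $2k^2d^{-s/2}$.

\item \emph{Some $v_i$ lies outside $S'_{x_i}\cup V(H)$, or an edge of some $E(x_i,v_i,j_i)$ shares its $h$-value with another edge of $P_i$ or with an edge of $P_{i'}$, $i'\ne i$.} By Lemmas \ref{reach} and \ref{hash} this has probability $O(1/m+1/L)=o(1)$.
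\end{enumerate}
By \eqref{s}, some choice avoids all three. We claim that $P_1\cup\dots\cup P_k$ is then rainbow. The first $s$ edges of the $k$ paths have distinct types. Every later edge is colored with a triple, by (i). This triple differs in $\chi$ or in $h$ from any other triple on the paths, by (ii), (iii) and the choice of $\chi$. This proves the claim.

Extend $P_i$ through $H_{j_i}$ up to $z_{j_i}$. By the choice of the $j_i$, the union is still rainbow. Privately colored edges join $z_{j_1},\dots,z_{j_k}$. So the terminals lie in a connected rainbow subgraph, and hence in a rainbow tree.

\subsubsection{Other terminals}

Join each terminal that is not tree-like to a nearest tree-like vertex by a shortest path. All edges of these paths have private colors, so the previous case applies to their ends. Since $\eps$ in \eqref{total} is arbitrary, Theorem \ref{main}(a) follows.

\section{Proof of Theorem~\ref{main}(b) and (c)}\label{sec:lower}

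Part (c) is a pigeonhole argument. An $r$-regular graph has an independent set of size at least $n/(r+1)$. With $q$ colors, there are at most $q^r$ possibilities for the set of colors at a vertex. If $rq^r<n/(r+1)$, then $r+1$ independent vertices see the same set of at most $r$ colors, and no rainbow tree contains them all.

\subsection{Outline of strategy}

For (b) we bound the entropy of a random rainbow tree by describing it in $3k$ ways. Where the tree is confined to a small set of vertices, the spectral gap limits its branching. Elsewhere we look at the edges that the tree passes but does not take. Such an edge can be ruled out whenever its color has already been seen on the tree. Colors that the tree never uses are paid for separately.

Fix a large integer $K$. Constants in $O(\cdot)$ do not depend on $K$ unless we say so, and $o(\cdot)$ refers to $n\to\infty$ with $K$ fixed. We write $\Ent$ for entropy. We use subadditivity, and the inequality $\Ent(Y)\le\E\log(1/Q(Y))$ for any subprobability measure $Q$, together with their conditional forms.

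The only property of $G=G(n,r)$ that we need is Friedman's theorem \cite{F}: \whp\ every eigenvalue of the adjacency matrix $A$, except the largest, has absolute value at most $2\sqrt d+o(1)$. The matrix counting non-backtracking walks of length $K$ is
\[
A_K=d^{K/2}U_K\Big(\frac A{2\sqrt d}\Big)-d^{K/2-1}U_{K-2}\Big(\frac A{2\sqrt d}\Big),
\]
where the Chebyshev polynomials $U_j$ satisfy $|U_j|\le j+1$ on $[-1,1]$. So $A_K$ has norm at most $3Kd^{K/2}$ on the vectors orthogonal to the constants. If $p,p'$ are subprobability measures, each supported on at most $ne^{-\sqrt{\log n}}$ vertices, it follows that
\begin{equation}\label{spectral}
\sum_{u,v}A_K(u,v)\sqrt{p(u)p'(v)}\le3Kd^{K/2}+rd^{K-1}e^{-\sqrt{\log n}}\le4Kd^{K/2}.
\end{equation}

\subsection{Heavy and light blocks}

Suppose that a coloring with $q\le k\log_dn$ colors puts every $k$ vertices in a rainbow tree. For each ordered $k$-tuple of distinct terminals choose a minimal such tree. Its leaves are terminals, so the terminals and the vertices of degree at least three cut it into at most $2k-3$ paths, its \emph{branches}. There are $O(q^{2k})$ isomorphism classes of such trees with labeled terminals. Let $T$, with terminals $a_1,\dots,a_k$, represent the most frequent class. Take one embedding of $T$ for each tuple in this class, and let $f$ be a uniformly random one of these. Then
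\begin{equation}\label{ent}
\Ent(f)\ge(k-o(1))\log n .
\end{equation}
We write $f_S$ for the restriction of $f$ to a subtree $S$.

Cut the branches into paths, called \emph{blocks}, all of length $K$ except for at most one shorter block per branch. For a vertex $a$ of $T$, let $p_a$ be the law of $f(a)$ and put
\[
I_a=\log\big(np_a(f(a))\big).
\]
Then $\E I_a=\log n-\Ent(f(a))$ and $\Pr(I_a<-y)\le e^{-y}$. For a block $\beta$ with ends $a,b$, let $p_\beta$ be the law of $f_\beta$ and let $\Delta_\beta=|I_a-I_b|$. Summing $p_b(v)$ over the pairs $u,v$ at distance at most $K$ with $p_b(v)<e^{-y}p_a(u)$ gives $\Pr(I_a-I_b>y)\le r^{K+1}e^{-y}$. By symmetry, $\E\Delta_\beta^2$ is bounded in terms of $r$ and $K$.

Given a threshold $\theta$, a block of length $K$ is \emph{heavy} if $I_a,I_b>\theta$ and \emph{light} if $I_a,I_b\le\theta$. All other blocks are \emph{exceptional}. This classification depends on $f$. If $\theta$ is uniform in $[\sqrt{\log n},2\sqrt{\log n}]$, then given $f$, a block of length $K$ is exceptional with probability at most $\Delta_\beta/\sqrt{\log n}$. So we can fix $\theta$ in this interval with
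\begin{equation}\label{exc}
\sum_\beta\E\big[(1+\Delta_\beta)\one_{\beta\text{ exceptional}}\big]=o(\log n).
\end{equation}
Put $J_a=\max\{I_a-\theta,0\}$, so that $|\E I_a-\E J_a|\le\theta+1=o(\log n)$. For a block $\beta$ directed from $a$ to $b$, define
\[
c(a,b)=\E\Big[\one_{\beta\text{ heavy}}\log\frac{p_a(f(a))}{p_\beta(f_\beta)}\Big]\ge0 .
\]
Then $c(a,b)-c(b,a)=\E[\one_{\beta\text{ heavy}}(J_a-J_b)]$. On a light block $J_a=J_b=0$, so \eqref{exc} gives
\begin{equation}\label{reverse}
\sum_\beta\big|c(a,b)-c(b,a)-\E J_a+\E J_b\big|=o(\log n).
\end{equation}
At most $ne^{-\theta}$ vertices have $p_a(v)>e^\theta/n$. So if $\beta$ is heavy with probability $\alpha>0$, then Jensen's inequality and \eqref{spectral} give
\[
c(a,b)+c(b,a)\le2\alpha\log\frac{4Kd^{K/2}}\alpha\le\alpha K\log d+O(\log K).
\]

Let $\Phi_i$ be the sum of $c(a,b)$ over all blocks, directed away from $a_i$. Let $\ell_H$ and $\ell_L$ be the numbers of edges in heavy and in light blocks. Each block has a terminal on both sides, so each of its directions occurs in at most $k-1$ of the $\Phi_i$. Therefore
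\begin{equation}\label{heavy}
\sum_{i=1}^k\Phi_i\le(k-1)\log d\cdot\E\ell_H+O\Big(\frac{q\log K}K\Big).
\end{equation}

\subsection{Encoding lemmata}

For each $i$, root $T$ at $a_i$ and order the children of every vertex. We define three \emph{schemes} with this root. The two \emph{downward} schemes traverse the blocks away from the root in depth first order, one from left to right and the other from right to left. In these, the edges \emph{known} at a vertex $u$ are those traversed up to the arrival at $u$. The \emph{upward} scheme traverses the blocks toward the root, and the edges known at $u$ are those below $u$.

\begin{lemma}\label{orders}
Let $u$ be an interior vertex of a block and $e$ an edge of $T$. Then $e$ is known at $u$ in at least $k+1$ of the $3k$ schemes, including at least two downward schemes.
\end{lemma}

\begin{proof}
Fix a root. If $e$ is on the path from the root to $u$, it is known in both downward schemes. If it is below $u$, it is known in the upward scheme. Otherwise it is known in exactly one downward scheme. The first case occurs when the root is a leaf that $e$ separates from $u$.
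\end{proof}

A scheme guesses the image of a block, given the images of its first vertex and of the edges known so far. It uses one of three rules, each with probability $1/3$.
\begin{itemize}
\item \emph{Heavy rule:} sample from $p_\beta$, conditioned on the first vertex.
\item \emph{Exceptional rule:} run a simple random walk.
\item \emph{Light rule:} take a uniformly random first edge. At each interior vertex, choose uniformly among those of the $d$ onward edges whose color is not \emph{blocked}. The colors of the images of the known edges are blocked.
\end{itemize}
If a rule cannot be carried out, the guess is abandoned. A downward scheme may block further colors with the help of a random set $X$ of colors, drawn once at the start; we specify this later.

For a scheme $\sigma$, let $W_\sigma=W_\sigma(f)$ be the product, over the interior vertices of the light blocks, of the probability that the light rule takes the correct edge. Here all earlier guesses are assumed correct, each block uses the rule matching its class, and the product is averaged over $X$.

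\begin{lemma}\label{code}
For each scheme $\sigma$ with root $a_i$,
\[
\Ent(f)\le\log n+\Phi_i+\E\log(1/W_\sigma)+O(q/K)+o(\log n).
\]
\end{lemma}

\begin{proof}
For a downward scheme, guess $f(a_i)$ uniformly and then guess the blocks in turn. This defines a subprobability measure $Q$. Bound $Q(f)$ from below by requiring each block to use the rule matching its class. In $\E\log(1/Q(f))$, the heavy blocks then contribute $\Phi_i$, and the exceptional blocks contribute $o(\log n)$ by \eqref{exc}. The choices of rules and the first edges of light blocks contribute $O(1)$ per block. The remaining steps contribute $\E\log(1/W_\sigma)$.

For the upward scheme, let $T_a$ be the subtree consisting of $a$ and its descendants. By subadditivity, $\Ent(f_{T_a}\mid f(a))$ is at most the sum, over the blocks $\beta$ with upper end $a$, of
\[
\Ent(f_{\beta\cup T_b}\mid f(a))=\Ent(f_{T_b}\mid f(b))+\Ent(f_\beta\mid f_{T_b})+\E I_a-\E I_b,
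\]
where $b$ is the lower end of $\beta$. By induction,
\[
\Ent(f)\le\log n+\sum_\beta\Ent(f_\beta\mid f_{T_b})+\sum_\beta(\E I_a-\E I_b).
\]
Guessing $f_\beta$ from $f_{T_b}$ bounds the first sum, as before, by
\[
\sum_\beta c(b,a)+\E\log(1/W_\sigma)+O(q/K)+o(\log n).
\]
The second sum telescopes along each of the $O(1)$ branches, so replacing $I$ by $J$ changes it by $o(\log n)$. By \eqref{reverse} it equals $\Phi_i-\sum_\beta c(b,a)+o(\log n)$.
\end{proof}

Let $U=U(f)$ be the set of colors that do not occur on $f(T)$.

\begin{lemma}\label{light}
Suppose that $k\le r$ and $2^k>d^2$. The additional blocking can be arranged so that, for every $f$,
\[
\prod_\sigma\frac1{W_\sigma}\le d^{\,3(k-1)(\ell_L+|U|)} .
\]
\end{lemma}

This implies Theorem \ref{main}(b). Sum Lemma \ref{code} over the $3k$ schemes, and apply \eqref{ent}, \eqref{heavy} and Lemma \ref{light}. Since $f(T)$ is rainbow, $\ell_H+\ell_L+|U|\le q$, and we obtain
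\[
3k(k-1)\log n\le3(k-1)q\log d+O\Big(\frac{q\log K}K\Big)+o(\log n).
\]
As $K$ is arbitrary, $q\ge(k-o(1))\log_dn$.

\subsection{Proof of Lemma~\ref{light} for $r\ge4$}

Let $\eta=d^{-3(k-1)/(k+1)}$, and let $X$ contain each color independently with probability $\eta$. Designate $k+1$ of the $2k$ downward schemes, and in these block all colors of $X$. With probability $\eta^{|U|}(1-\eta)^{\ell_L}$, the set $X$ contains $U$ and no color of a light block. We keep only this event in the average defining $W_\sigma$.

Let $u$ be an interior vertex of a light block. Its \emph{side edges} are the $d-1$ edges at $f(u)$ that are not in $f(T)$. Each side edge is now blocked in at least $k+1$ schemes: in the designated ones if its color is in $U$, and by Lemma \ref{orders} otherwise. The correct edge is never blocked. So the product over all schemes of the number of choices at $u$ is at most
\[
M=\max\Big\{\prod_{j=1}^{3k}(d-s_j):\ s_j\in\{0,\dots,d-1\},\ \sum_js_j\ge(k+1)(d-1)\Big\}.
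\]
Hence
\[
\prod_\sigma\frac1{W_\sigma}\le\Big(\frac M{(1-\eta)^{k+1}}\Big)^{\ell_L}\eta^{-(k+1)|U|},
\]
and it suffices to check that
\begin{equation}\label{num}
M^{1/(k+1)}+1\le d^{3(k-1)/(k+1)} .
\end{equation}

If $d=3$ then $k=4$. Since $3-j\le3(2/3)^j$ for $j=0,1,2$, we have $M\le3^{12}(2/3)^{10}=9216$, and $9216^{1/5}+1<7.21<3^{9/5}$.

For $d\ge4$, the AM--GM inequality gives $M\le\mu^{3k}$ with $\mu=d-\frac{(k+1)(d-1)}{3k}$. As $3k/(k+1)\ge2$, inequality \eqref{num} follows from $\mu^2+1\le d^{2-2/k}$. If $d=4$ then $k=5$, and $\mu^2+1=8.84<4^{8/5}$. If $d=5$ then $k\in\{5,6\}$, so $\mu\le31/9$ and $\mu^2+1<13<5^{8/5}$. If $d\ge6$, then $k\le d+1$ gives $\mu\le\frac23\big(d+\frac1{d+1}\big)$, and so
\[
\mu^2+1\le\frac{4d^2+17}9\le\frac{d^2}2<d^{2-2/k}.
\]
This proves Lemma \ref{light} for $r\ge4$.

\section{The case $r=3$}

Here each interior vertex has a single side edge, and blocking all of $X$ is too expensive. We block a color only after it has been declined. Let $X$ contain each color independently with probability $3/20$. Whenever the light rule has two unblocked edges, and the one it does not take has its color in $X$, that color is blocked from then on. We use this in every downward scheme.

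Fix $f$, and consider only interior vertices of light blocks. Let $\nu_\sigma$ count those whose side edge has a color that occurs on $f(T)$, but not on an edge known there. For $c\in U$, let $j_c$ count those whose side edge has color $c$. We claim that for a downward scheme
\begin{equation}\label{decline}
W_\sigma\ge\Big(\frac{17}{40}\Big)^{\nu_\sigma}\prod_{c\in U}w(j_c),\qquad\text{where }w(j)=\frac3{40}+\frac{17}{20}\,2^{-j}.
\end{equation}
With probability at least $(17/20)^{\nu_\sigma}$, none of the side colors counted by $\nu_\sigma$ is in $X$. In that case no correct edge is ever blocked, and each of these $\nu_\sigma$ vertices contributes a factor $1/2$. A vertex whose side color is on a known edge contributes $1$. Independently, a color $c\in U$ with $j_c\ge1$ contributes $1/2$ in total if $c\in X$, and $2^{-j_c}$ otherwise. Since $w(0)\le1$, this proves \eqref{decline}.

\begin{proof}[Proof of Lemma~\ref{light} for $r=3$]
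Now $k=3$, and we must show that $\prod_\sigma W_\sigma^{-1}\le2^{6(\ell_L+|U|)}$. For the three upward schemes, $W_\sigma=2^{-\nu_\sigma}\prod_{c\in U}2^{-j_c}$. By Lemma \ref{orders}, a vertex whose side color is not in $U$ is counted by $\nu_\sigma$ in at most five schemes, at most four of them downward. Its contribution to the product is at most $2^5(20/17)^4<2^6$.

By AM--GM, $w(j)\ge2\sqrt{\frac3{40}\cdot\frac{17}{20}\,2^{-j}}\ge2^{-1-j/2}$. So a color $c\in U$ contributes at most $2^{3j_c}w(j_c)^{-6}\le2^{6(j_c+1)}$. This is a factor $2^6$ for the color and $2^6$ for each of its $j_c$ vertices, as required.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem~\ref{cubic}]
Let $G$ be any cubic graph colored with $q$ colors, and fix $1\le\ell\le q$. Choose one of the $3n$ directed edges uniformly, and continue for $\ell-1$ steps by the light rule with the blocking above, all earlier edges being known. Let $Q(P)$ be the probability of obtaining the directed rainbow path $P$, and let $\bar P$ be its reverse. The proof of \eqref{decline} applies to $3nQ(P)$ and to $3nQ(\bar P)$, with all interior vertices counted. A vertex whose side color occurs on $P$ is counted by $\nu$ in exactly one of the two directions.

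Put $\lambda=40/17$. Then $w(j)^2\lambda^{j+1}\ge1$ for all $j\ge0$. Indeed, for $j=0,\dots,5$ the left side exceeds $2$, $1.38$, $1.07$, $1.006$, $1.18$ and $1.7$ respectively, and for $j\ge6$ it is at least $(3/40)^2\lambda^7>2$. Therefore
\[
(3n)^2Q(P)Q(\bar P)\ge\lambda^{-(\ell-1)-|U|}\ge\lambda^{-q}.
\]
By Cauchy--Schwarz, $\sum_P\sqrt{Q(P)Q(\bar P)}\le1$. So there are at most $3n\lambda^{q/2}$ directed rainbow paths of length $\ell$. If every two vertices are joined by a rainbow path, then $n-1\le3q\lambda^{q/2}$. Since $2/\log_2\lambda>1.6201$, this gives $q\ge1.62\log_2n$ for large $n$. The upper bound is Theorem \ref{main}(a).
\end{proof}

\section{Conclusion}

Logarithmically many colors suffice to put every $r$ vertices of $G(n,r)$ in a rainbow tree, but not every $r+1$, and the number needed is asymptotic to $r\log_{r-1}n$. The constant remains undetermined when $2^k\le(r-1)^2$, which includes the rainbow connection itself.

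We conjecture that \whp\ $rc(G(n,3))=(2+o(1))\log_2n$. If the set of colors on the path is prescribed, then all other colors can be blocked at no cost, and the proof of Theorem \ref{cubic} bounds the number of paths by $3n2^{q/2}$, which matches the conjecture. The gap between $1.62$ and $2$ thus comes entirely from the choice of the unused colors.

\end{document}
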